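\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thmA}{Theorem \ref{primitive}}
\newtheorem*{thmB}{Theorem \ref{trigtest}}
\newtheorem*{thmC}{Theorem \ref{notborel}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\uhr}{\upharpoonright}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Borel descriptive definitions of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougherty and Kechris proved that no Borel operation recovers a function from its derivative, and asked whether a Borel condition can at least recognize the right answer. We show that an explicit $\Pi^0_3$ condition does so, for all Denjoy integrable functions. We then settle the corresponding questions for trigonometric series. The coefficients of an everywhere convergent series can be recognized from its sum by a $\Pi^0_3$ condition, but cannot be computed from it by any Borel operation. The coefficients that arise from sums with computable codes are exactly the hyperarithmetic reals. In both settings $\Pi^0_3$ is the least possible complexity of a descriptive definition. The wide Denjoy integral has no Borel descriptive definition at all.
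\end{abstract}

\maketitle

\section{Introduction}

A derivative determines its primitive up to a constant, and the sum of an everywhere convergent trigonometric series determines its coefficients. Denjoy found a transfinite process for each of these two recovery problems. For the first, Dougherty and Kechris \cite{DK} showed that transfinite recursion cannot be avoided. Call a sequence of continuous functions converging pointwise to $f$ a \emph{code} for $f$. Then no Borel operation takes each code for a derivative to its integral, and the integrals of derivatives with computable codes are exactly the hyperarithmetic reals.

Their work left open whether an answer can be \emph{checked} more easily than it can be found. The question appears in Kechris's 1986 ICM address \cite[p.~312]{ICM} and in \cite[p.~166]{DK}.
\begin{quote}
Is there a Borel set $B$ such that, whenever $\bar f$ codes a derivative $f$ and $F$ is continuous, $(\bar f,F)\in B$ if and only if $F'=f$ everywhere?
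\end{quote}
Walsh \cite[Questions 1.8 and 1.9]{Walsh} restated it, and asked the same for arbitrary Denjoy integrable functions. We answer both questions positively. Here $\omega(F,J)$ is the oscillation of $F$ on $J$.

\begin{thmA}
Let $f$ be Denjoy integrable, for instance a derivative. A function $F\in C[0,1]$ is an indefinite Denjoy integral of $f$ if and only if $F'=f$ a.e.\ and, for every $a\in[0,1)$, the function $x\mapsto\omega(F,[a,x])$ is absolutely continuous on $[a,1]$. This is a $\Pi^0_3$ condition on $f$ and $F$, whether $f$ is given by a code or as a measurable function.
\end{thmA}

For the second recovery problem, known as the \emph{coefficient problem}, we determine both the cost of checking and the cost of computing.

\begin{thmB}
There is a $\Pi^0_3$ class $\cT$ of trigonometric series such that, if $f$ is the sum of an everywhere convergent series $v$, then $v$ is the only member of $\cT$ that converges to $f$ a.e. Being such a member is a $\Pi^0_3$ condition on the series and a code for $f$.
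\end{thmB}

\begin{thmC}
No Borel function takes each code for the sum of an everywhere convergent trigonometric series to the constant coefficient of that series. A real is hyperarithmetic if and only if it is the constant coefficient of an everywhere convergent series whose sum has a computable code.
\end{thmC}

The first two theorems are \emph{descriptive definitions} in the sense of Saks \cite{Saks}. They single out the right answer by an equation holding almost everywhere, together with a regularity condition on the answer alone. No regularity condition that does either job can be $\boldsymbol\Sigma^0_3$ (Theorem \ref{optimal}). For the wide Denjoy integral, none can even be Borel (Theorem \ref{wide}).

Earlier work shows that the classical regularity conditions are of no use here. The differentiable functions form a complete coanalytic set, stratified by the rank of Kechris and Woodin \cite{KW}. Westrick \cite{W14} proved that having rank at most $\alpha$ is $\Pi^0_{2\alpha+1}$-complete, so each step of the rank process costs two quantifiers. Walsh \cite{Walsh} proved that the class $ACG_*$ of indefinite Denjoy integrals is not Borel. Westrick \cite{W20} proved that it is complete coanalytic, and that its $\alpha$th level is $\Sigma^0_{2\alpha}$-complete for $\alpha>1$. Theorem \ref{primitive} says that once $f$ is known to be integrable, three quantifiers suffice to recognize its integral, whatever the rank.

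The coefficient problem was solved by Denjoy \cite{Denjoy}. Other solutions are due to Marcinkiewicz and Zygmund \cite{MZ}, James, and Burkill; see the survey \cite{Bullen}. Ajtai and Kechris \cite{AK} proved that the continuous functions with everywhere convergent Fourier series form a complete coanalytic set, but for those functions the Riemann integral gives the coefficients. To our knowledge, neither the upper nor the lower bound in Theorem \ref{notborel} was known.

Section \ref{prelim} collects the classical facts we need. Sections \ref{secprim} and \ref{sectrig} prove the two positive results. Section \ref{secnb} proves Theorem \ref{notborel}, and its tools give the optimality of $\Pi^0_3$ in Section \ref{secopt}. Section \ref{secwide} treats the wide Denjoy integral.

\section{Preliminaries}\label{prelim}

This section fixes notation, states the results we quote, and defines what we mean by a descriptive definition.

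\subsection{Basic notions}

We write $|E|$ for Lebesgue measure. A \emph{gap} of a compact set $P\subseteq\R$ is a bounded component of $\R\setminus P$. Codes are points of $C[0,1]^{\Nat}$, and $M[0,1]$ is the space of measurable functions under convergence in measure. These are computable Polish spaces. Pointclasses are lightface unless printed in boldface. For descriptive set theory we refer to \cite{Kechris,Mos}.

\subsection{The Denjoy integrals}\label{denjoy}

A function $G\in C[0,1]$ is $AC_*$ on a set $E$ if for every $\eps>0$ there is $\delta>0$ such that $\sum_i\omega(G,J_i)<\eps$ whenever the $J_i$ are finitely many non-overlapping intervals with endpoints in $E$ and total length less than $\delta$. It is $ACG_*$ if $[0,1]$ is a countable union of closed sets on each of which $G$ is $AC_*$. Using the increments of $G$ in place of its oscillations gives the classes $AC$ and $ACG$.

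An \emph{indefinite Denjoy integral} of $f$ is a $G\in ACG_*$ with $G'=f$ a.e. This is the integral of Denjoy, Perron, Henstock and Kurzweil. An \emph{indefinite wide Denjoy integral} of $f$ is a $G\in ACG$ whose approximate derivative is $f$ a.e. Each is unique up to a constant. We use the following facts from \cite[Chapter VII]{Saks} and \cite[Chapter 6]{Gordon}.
\begin{enumerate}
\item[(D1)] Every differentiable function is $ACG_*$. Every $ACG_*$ function is differentiable a.e.\ and has Luzin's property (N), that is, it maps null sets to null sets.
\item[(D2)] If $G\in ACG_*$ is $AC_*$ on a compact set $Q$, then $G'$ is integrable on $Q$, and $\sum_J\omega(G,J)<\infty$, where $J$ ranges over the gaps of $Q$.
\item[(D3)] A continuous monotone function with property (N) is absolutely continuous.
\end{enumerate}

\subsection{Trigonometric series}

Let $\T=\R/\mathbb{Z}$. A \emph{series} is a formal sum $u=\sum\hat u(n)e^{2\pi inx}$ with $\hat u(-n)=\overline{\hat u(n)}$ and $\|u\|=\sup_n|\hat u(n)|<\infty$. We regard it as a real distribution on $\T$, and we identify a function or measure with its Fourier series. Convergence at $x$ means convergence of the symmetric partial sums $S_Nu(x)$.

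Let $PF$ be the space of series whose coefficients tend to $0$. With the norm $\|\cdot\|$ it is a computable Polish space. Let $EC$ be the set of everywhere convergent series. By the Cantor--Lebesgue theorem, the coefficients of any real trigonometric series that converges a.e.\ tend to $0$, so nothing is lost by working in $PF$.

The \emph{Riemann function} of $u$ is the continuous function on $\R$ given by
$$\Phi_u(x)=\hat u(0)\frac{x^2}{2}-\sum_{n\neq0}\frac{\hat u(n)}{4\pi^2n^2}e^{2\pi inx}.$$
It is affine on $\R$ only if $u=0$. For continuous $\Phi$ and $h>0$, put
$$\Delta_h\Phi(x)=\Phi(x+h)+\Phi(x-h)-2\Phi(x),\qquad R_h\Phi(x)=\Delta_h\Phi(x)/h^2.$$
We use three classical theorems \cite[Chapters I, IX, XI]{Zygmund}.
\begin{enumerate}
\item[(T1)] (Riemann) If $u$ converges to $s$ at $x$, then $R_h\Phi_u(x)\to s$ as $h\to0$.
\item[(T2)] (Schwarz) A continuous $\Phi$ with $\limsup_{h\to0}R_h\Phi(x)\geq0$ at every point of an open interval is convex there.
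\item[(T3)] (Marcinkiewicz--Zygmund \cite{MZ}) If $\Phi$ is continuous and $\lim_{h\to0}R_h\Phi(x)=f(x)$ is finite everywhere, then for a.e.\ $x$ there is $A$ such that
$$\Phi(x+t)=\Phi(x)+At+f(x)t^2/2+o(t^2).$$
\end{enumerate}
The next lemma goes back to de la Vall\'ee Poussin.

\begin{lem}\label{vp}
Let $H$ be continuous on a bounded open interval $U$. Suppose that $\limsup_{h\to0}|R_hH(x)|$ is finite for all $x\in U$ and at most $m$ for a.e.\ $x\in U$. Then $|R_hH(x)|\leq m$ whenever $[x-h,x+h]\subseteq U$. If $m=0$, then $H$ is affine.
\end{lem}
\begin{proof}
Choose open sets $U_k$ containing the exceptional null set, with $|U_k|<2^{-k}$, and let $K$ be a second primitive of $\sum_k1_{U_k}$. Then $R_hK\geq0$ everywhere, and $R_hK(x)\to\infty$ at each exceptional point. By (T2), the functions $\pm H+mx^2/2+\eps K$ are convex for all $\eps>0$. So both functions $\pm H+mx^2/2$ are convex.
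\end{proof}

\subsection{Descriptive definitions}

\begin{definition}\label{dd}
A class $\cC\subseteq C[0,1]$ is a \emph{descriptive definition} for $\mathcal G\subseteq C[0,1]$ if $\mathcal G\subseteq\cC$, and $F-G$ is constant whenever $F\in\cC$, $G\in\mathcal G$ and $F'=G'$ a.e. For $\mathcal G=ACG$ we use approximate derivatives. A class $\cC\subseteq PF$ is a descriptive definition for $EC$ if $EC\subseteq\cC$, and $u=v$ whenever $u\in\cC$, $v\in EC$ and $u-v$ converges to $0$ a.e.
\end{definition}

Some condition is needed in each case, because of the Cantor function and Men'shov's nonzero series converging to $0$ a.e. The almost everywhere equation itself is cheap.

\begin{lem}\label{ae}
There are $\Pi^0_3$ relations expressing ``$F'=f$ a.e.'' and ``$u$ converges to $f$ a.e.'', where $f$ is given by a code or as a point of $M[0,1]$.
\end{lem}
\begin{proof}
A sequence $(g_n)$ of continuous functions converges a.e.\ if and only if for every rational $\eps>0$ there is $N$ with
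$$\bigl|\{x:\exists m,n\geq N\ |g_m(x)-g_n(x)|>\eps\}\bigr|\leq\eps.$$
The set displayed is effectively open, so the inequality is $\Pi^0_1$. The same formula, with the difference quotients of $F$ at rational increments of size less than $1/N$, says that $F$ is differentiable a.e. Finally, two sequences that converge in measure have the same limit if and only if the lower limit of the distances between their $n$th terms in $M[0,1]$ is $0$. This is $\Pi^0_2$.
\end{proof}

\section{Recognizing a primitive is $\Pi^0_3$}\label{secprim}

Suppose that a singular function is added to an indefinite Denjoy integral $G$. The oscillations of $G$ may hide it from any test of the total variation. We show that they cannot hide it from the running maximum and minimum.

\begin{definition}
Let $\cS$ be the class of $F\in C[0,1]$ such that $x\mapsto\omega(F,[a,x])$ is absolutely continuous on $[a,1]$ for every $a\in[0,1)$.
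\end{definition}

Put $M_aF(x)=\max_{a\leq y\leq x}F(y)$. Then $\omega(F,[a,x])=M_aF(x)+M_a(-F)(x)$, and both terms are continuous and nondecreasing. So $F\in\cS$ if and only if all the functions $M_a(\pm F)$ are absolutely continuous.

\begin{lem}\label{Sfacts}
The class $\cS$ is $\Pi^0_3$ and contains $ACG_*$.
\end{lem}
\begin{proof}
If $a<q$, then $M_aF=\max(M_aF(q),M_qF)$ on $[q,1]$. A continuous monotone function that is absolutely continuous on $[q,1]$ for all rational $q>a$ is absolutely continuous on $[a,1]$. So it is enough to test rational $a$. The function $M_a(\pm F)$ is computable from $F$, and the $\eps$--$\delta$ definition of absolute continuity, restricted to rational intervals, is $\Pi^0_3$.

Now let $G\in ACG_*$. The function $M_aG$ is constant on each component of $\{M_aG>G\}$ and agrees with $G$ elsewhere. It therefore inherits property (N) from $G$, and it is absolutely continuous by (D3). The same applies to $-G$.
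\end{proof}

\begin{prop}\label{Sunique}
If $F\in\cS$, $G\in ACG_*$ and $F'=G'$ a.e., then $F-G$ is constant.
\end{prop}
\begin{proof}
Let $H=F-G$, and let $P$ be the set of points having no neighborhood on which $H$ is constant. Suppose that $P\neq\emptyset$. It is closed, and by continuity of $H$ it has no isolated points. By the Baire category theorem there are $\alpha<\beta$ in $P$ such that $(\alpha,\beta)$ meets $P$ and $G$ is $AC_*$ on $Q=P\cap[\alpha,\beta]$. Define $g$ on $[\alpha,\beta]$ by letting $g=|G'|$ on $Q$ and $g=\omega(G,J)/|J|$ on each gap $J$ of $Q$. By (D2), $g$ is integrable.

Fix $a<b$ in $Q$ and let $M=M_aF$. Consider a point $x\in(a,b)$ at which $M$ and $F$ are differentiable. If $M(x)>F(x)$, then $M'(x)=0$. If $M(x)=F(x)$, then $M-F$ has a minimum at $x$, so $M'(x)=F'(x)$. Hence $M'\leq g$ a.e.\ on $Q\cap[a,b]$. Across a gap $J\subseteq[a,b]$, the function $M$ increases by at most $\omega(F,J)$. This equals $\omega(G,J)=\int_Jg$, because $H$ is constant on $J$. Since $M$ is absolutely continuous,
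$$F(b)-F(a)\leq M(b)-M(a)=\int_a^bM'\leq\int_a^bg.$$
The same argument applies to $-F$, and by Lemma \ref{Sfacts} it applies to $\pm G$. Therefore
$$|H(b)-H(a)|\leq2\int_a^bg$$
for $a<b$ in $Q$. As $H$ is constant on the gaps of $Q$, this holds for all $a<b$ in $[\alpha,\beta]$. So $H$ is absolutely continuous on $[\alpha,\beta]$. But $H'=0$ a.e., so $H$ is constant there, although $(\alpha,\beta)$ meets $P$.
\end{proof}

Lemma \ref{ae}, Lemma \ref{Sfacts} and Proposition \ref{Sunique} together give the first theorem.

\begin{thm}\label{primitive}
Let $f$ be Denjoy integrable, for instance a derivative. A function $F\in C[0,1]$ is an indefinite Denjoy integral of $f$ if and only if $F'=f$ a.e.\ and $F\in\cS$. This is a $\Pi^0_3$ condition on $f$ and $F$, whether $f$ is given by a code or as a measurable function.
\end{thm}

When $f$ is a derivative, its indefinite Denjoy integrals are its primitives, so this answers the question of Dougherty and Kechris. It also shows that if a derivative has a computable code, then its primitive vanishing at $0$ is a $\Pi^0_3$ singleton. This reproves, without totalization, their result that the primitive is hyperarithmetic.

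The asymmetry between $F$ and $G$ in Definition \ref{dd} is necessary. Suppose a Borel class contained the differentiable functions, and any two of its members with the same derivative a.e.\ differed by a constant. Then the separation theorem for analytic sets would give a Borel test for the positivity of the integral of a coded derivative, contrary to \cite[Theorem 4]{DK}.

\section{Recognizing the coefficients is $\Pi^0_3$}\label{sectrig}

For series, the Baire category theorem controls only symmetric differences of the Riemann function, and the running maximum has no evident counterpart. We use compactness instead. A wrong series $u$ is the right series plus an error $w$, which lives on a closed set $P$. In Section \ref{obj} we list local properties of the pair $(P,w)$ without mentioning the right series. In Section \ref{correct} we show that such a pair exists exactly when $u$ is wrong. In Section \ref{count} we show that the search for one is arithmetical.

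\subsection{Objections}\label{obj}

A \emph{trial} is a tuple $\tau=(I,c,x_0,h_0)$, where $I=[\alpha,\beta]$ is a rational interval of length at most $1$, $c$ is a positive integer, and $x_0$ and $h_0>0$ are rationals with $[x_0-h_0,x_0+h_0]\subseteq(\alpha,\beta)$. Let $X_\tau$ be the set of pairs $(P,w)$ such that $P$ is compact, $\{\alpha,\beta\}\subseteq P\subseteq I$, and $w$ is a series with $\|w\|\leq c$. For rational $\delta>0$, define
\begin{multline*}
Z_\delta(u)=\{x\in[\alpha+2\delta,\beta-2\delta]:\\
|R_h\Phi_u(y)|\geq40c\text{ whenever }0<h<\delta\text{ and }|y-x|\leq8h\}.
\end{multline*}
Let $W_\delta(P)$ be the union of the closures of the gaps of $P$ of length at least $\delta$. Both sets are closed, and $W_\delta(P)\cap P$ is finite.

\begin{definition}
A \emph{$\tau$-objection} to $u\in PF$ is a pair $(P,w)\in X_\tau$ such that
\begin{enumerate}
\item[(O1)] $\Phi_w$ is affine on each gap of $P$;
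\item[(O2)] $|R_h\Phi_{u-w}(x)|\leq c$ whenever $x\in P$ and $[x-h,x+h]\subseteq(\alpha,\beta)$;
\item[(O3)] $|R_{h_0}\Phi_w(x_0)|\geq42c$;
\item[(O4)] $Z_\delta(u)\setminus W_\delta(P)$ is null for every rational $\delta>0$.
\end{enumerate}
Let $\cT$ be the class of $u\in PF$ that have no $\tau$-objection for any trial $\tau$.
\end{definition}

One would like simply to require that the sum of $u$ be bounded a.e.\ on $P$. On its face this is not a closed condition on $P$, since sets of measure zero are dense among the compact sets. Condition (O4) is a closed substitute. It is available because of the following reflection argument.

\begin{lem}\label{reflection}
If $(P,w)$ satisfies \textup{(O1)} and \textup{(O2)}, then every gap of $P$ that meets $Z_\delta(u)$ has length at least $\delta$.
\end{lem}
\begin{proof}
Suppose that $x\in Z_\delta(u)$ lies in a gap $(a,a+4h)$ with $4h<\delta$. Then $[a-4h,a+4h]\subseteq(\alpha,\beta)$, and every point of $[a-3h,a+3h]$ is within $8h$ of $x$. The continuous function $R_h\Phi_u$ thus has absolute value at least $40c$ on $[a-3h,a+3h]$. Changing the signs of $u$ and $w$ if necessary, assume that it is at least $40c$ there.

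Let $\Gamma=\Phi_{u-w}$ and $h\leq t\leq3h$. By (O1), $R_h\Gamma(a+t)=R_h\Phi_u(a+t)\geq40c$. We have the identity
$$\Delta_h\Gamma(a+t)+\Delta_h\Gamma(a-t)=\Delta_{t+h}\Gamma(a)+\Delta_{t-h}\Gamma(a)-2\Delta_t\Gamma(a),$$
where $\Delta_0\Gamma=0$. Since $a\in P$, (O2) bounds the absolute value of the right side by $c(4t^2+2h^2)\leq38ch^2$. Hence
$$R_h\Gamma(a-t)\leq-2c\qquad\text{for all }t\in[h,3h].$$
By (O2) again, no point of $[a-3h,a-h]$ belongs to $P$. So $\Phi_w$ is affine on this interval, and $R_h\Gamma(a-2h)=R_h\Phi_u(a-2h)\geq40c$. This contradicts the last display.
\end{proof}

\subsection{Objections detect exactly the wrong series}\label{correct}

\begin{prop}\label{sound}
$EC\subseteq\cT$.
\end{prop}
\begin{proof}
Let $u\in EC$ have sum $f$, and suppose that $(P,w)$ is a $\tau$-objection to $u$. By (T1) and (T3), for a.e.\ $x$ we have $R_h\Phi_u(y)\to f(x)$ as $h\to0$, uniformly for $|y-x|\leq8h$. So almost every $x\in I$ with $|f(x)|>40c$ lies in some $Z_\delta(u)$. By (O4), each $Z_\delta(u)$ meets $P$ in a null set. Therefore $|f|\leq40c$ a.e.\ on $P$.

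For $x\in(\alpha,\beta)$, consider $\limsup_{h\to0}|R_h\Phi_w(x)|$. If $x\notin P$ it is $0$, by (O1). If $x\in P$ it is at most $|f(x)|+c$, by (O2) and (T1). It is thus finite everywhere and at most $41c$ a.e. Lemma \ref{vp} gives $|R_{h_0}\Phi_w(x_0)|\leq41c$, contradicting (O3).
\end{proof}

\begin{prop}\label{complete}
Let $v\in EC$ have sum $f$. If $u\in PF$ converges to $f$ a.e.\ and $u\neq v$, then $u\notin\cT$.
\end{prop}
\begin{proof}
Let $w=u-v$, and let $P_0$ be the set of points having no neighborhood on which $\Phi_w$ is affine. It is closed and nonempty. By (T1), the closed sets
$$\{x:|R_h\Phi_v(x)|\leq c\text{ for all }0<h\leq1\},\qquad c=1,2,\dots,$$
cover $\R$. By the Baire category theorem, one of them contains $P_0\cap I$ for some rational interval $I=[\alpha,\beta]$ of length at most $1$ whose interior meets $P_0$. Increase $c$ so that $\|w\|\leq c$, and let $P=(P_0\cap I)\cup\{\alpha,\beta\}$. Then (O1) and (O2) hold.

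By (T1), $R_h\Phi_w(x)\to0$ for a.e.\ $x$. Suppose that $|R_h\Phi_w(x)|<42c$ for all rational $x$ and $h$ with $[x-h,x+h]\subseteq(\alpha,\beta)$. Then by continuity Lemma \ref{vp} applies with $m=0$, and $\Phi_w$ is affine on $(\alpha,\beta)$. This is impossible because $(\alpha,\beta)$ meets $P_0$. So we can choose $x_0$ and $h_0$ to satisfy (O3).

For a.e.\ $x\in P$ we have $R_h\Phi_u(x)\to f(x)$ and $|f(x)|\leq c$, so $x\notin Z_\delta(u)$. Thus $Z_\delta(u)\cap P$ is null. By Lemma \ref{reflection}, $Z_\delta(u)\setminus P\subseteq W_\delta(P)$. This proves (O4).
\end{proof}

\subsection{Counting quantifiers}\label{count}

\begin{prop}\label{Tcomplexity}
The class $\cT$ is $\Pi^0_3$.
\end{prop}
\begin{proof}
It suffices to show that ``$u$ has no $\tau$-objection'' is $\Sigma^0_2$, uniformly in $\tau$. Give $X_\tau$ the Hausdorff metric in $P$ and coefficientwise convergence in $w$. It is effectively compact, meaning that we can enumerate its finite covers by basic open sets. Since $\|w\|\leq c$, the function $\Phi_w$ is computable from $w$.

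The failure of each of (O1)--(O3) is $\Sigma^0_1$ in $(u,P,w)$. Indeed, (O1) fails if and only if $\Phi_w$ is not affine on some closed rational subinterval of $I$ disjoint from $P$. Condition (O2) fails if and only if there are a rational $h$ and a closed rational interval $V\subseteq(\alpha+h,\beta-h)$ such that the interior of $V$ meets $P$ and $|R_h\Phi_{u-w}|>c$ on $V$. The failure of (O3) is a strict inequality.

Condition (O4) fails if and only if there are a rational $\delta$ and a closed rational interval $U\subseteq I$ with
$$U\cap W_\delta(P)=\emptyset\qquad\text{and}\qquad|U\cap Z_\delta(u)|>0.$$
The first statement says that every closed subinterval of $I$ of length $\delta$ that meets $U$ has a point of $P$ in its interior. By compactness this is $\Sigma^0_1$ in $P$. The relation $x\in Z_\delta(u)$ is $\Pi^0_1$, so $|U\cap Z_\delta(u)|\geq\eps$ is $\Pi^0_1$ in $u$ for each rational $\eps$. Hence the second statement is $\Sigma^0_2$ in $u$.

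It follows that the set of $(u,(P,w))$ for which $(P,w)$ is not an objection to $u$ has the form $\bigcup_iA_i\times V_i$, where the $A_i\subseteq PF$ are uniformly $\Sigma^0_2$ and the $V_i$ form a computable sequence of basic open subsets of $X_\tau$. By compactness, $u$ has no objection if and only if there is a finite set $E$ such that $\bigcup_{i\in E}V_i=X_\tau$ and $u\in A_i$ for all $i\in E$. This is $\Sigma^0_2$.
\end{proof}

Combining the last three propositions with Lemma \ref{ae}, we obtain the following.

\begin{thm}\label{trigtest}
The class $\cT$ is $\Pi^0_3$. If $f$ is the sum of an everywhere convergent series $v$, then $v$ is the only member of $\cT$ that converges to $f$ a.e. Being such a member is a $\Pi^0_3$ condition on the series and a code for $f$.
\end{thm}

\begin{cor}\label{hyp}
If $\bar f$ codes the sum of $v\in EC$, then $v$ is hyperarithmetic in $\bar f$. The set of all codes for sums of everywhere convergent series is $\Pi^1_1$, and it is complete coanalytic.
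\end{cor}
\begin{proof}
The series $v$ is a $\Pi^0_3(\bar f)$ singleton, so it is $\Delta^1_1(\bar f)$. Thus $\bar f=(f_n)$ codes a sum if and only if there is $v\in\Delta^1_1(\bar f)$ such that, for all $x$, the sequences $f_n(x)$ and $S_nv(x)$ converge to the same limit. This is $\Pi^1_1$ by Kleene's theorem on restricted quantification \cite[4D.3]{Mos}.

Hardness is already known. By the theorems of du Bois-Reymond and Fej\'er, a continuous function on $\T$ is such a sum exactly when its Fourier series converges everywhere, and that property is complete coanalytic \cite{AK}.
\end{proof}

\section{Computing the coefficients is not Borel}\label{secnb}

Following the strategy of \cite{DK}, we build by transfinite recursion a sum whose constant coefficient is the limit of the constant coefficients of earlier sums. The new difficulty is that the pieces must be glued into an everywhere convergent series, although we cannot know when the approximations to the limit stop changing. We deal with it by giving the pieces disjoint supports but nearly the same Fourier coefficients. Section \ref{tools} provides such pieces, and Section \ref{recursion} carries out the recursion.

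\subsection{Splitting and gluing}\label{tools}

A \emph{density} is a nonnegative, continuous, piecewise linear function on $\T$ with rational vertices and integral $1$. Its Fourier series converges absolutely to it and has norm $1$. The first lemma uses a familiar device from the construction of sets of multiplicity (see \cite{KL}), namely multiplication by a function with small Fourier coefficients.

\begin{lem}\label{split}
From a density $\varphi$ and a rational $\eps>0$, one can compute densities $\varphi^+$ and $\varphi^-$ with disjoint supports contained in $\supp\varphi$ such that $\|\varphi^\pm-\varphi\|<\eps$.
\end{lem}
\begin{proof}
For $N$ a power of $2$, the Rudin--Shapiro signs $s_0,\dots,s_{N-1}\in\{1,-1\}$ satisfy $|\sum_js_j\zeta^j|\leq\sqrt{2N}$ whenever $|\zeta|=1$ \cite{Rudin}. The step function $s$ equal to $s_j$ on $[j/N,(j+1)/N)$ therefore has $\|s\|\leq\sqrt{2/N}$, and
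$$\|\varphi s\|\leq\sqrt{2/N}\sum_n|\hat\varphi(n)|.$$
For large $N$, the nonnegative functions $\varphi(1+s)$ and $\varphi(1-s)$ are thus close to $\varphi$ in norm, and in particular have integrals close to $1$. They live on complementary finite unions of intervals. Taper them to zero near the ends of these intervals, changing them very little in $L^1$, and normalize. This proves existence. The norm of a difference of two densities is computable, so a search finds a suitable pair.
\end{proof}

\begin{lem}\label{sequence}
From a density $\varphi$ and a rational $\eps>0$, one can compute densities $\varphi_n$ supported in $\supp\varphi$ and rationals $d_n\in(0,1]$ with the following properties. The $d_n$-neighborhoods of the sets $\supp\varphi_n$ are pairwise disjoint, and there is $\mu\in PF$ with $\|\mu-\varphi\|\leq\eps$ and $\sum_n\|\varphi_n-\mu\|\leq\eps$.
\end{lem}
\begin{proof}
Let $\psi_0=\varphi$. Use Lemma \ref{split} to split $\psi_n$ into $\varphi_n$ and $\psi_{n+1}$ with error less than $2^{-n-3}\eps$. The $\psi_n$ converge in norm to some $\mu$, with $\|\psi_n-\mu\|\leq2^{-n-2}\eps$. Hence $\|\varphi_n-\mu\|\leq3\cdot2^{-n-3}\eps$. Let $d_n$ be one third of the distance from $\supp\varphi_n$ to $\supp\psi_{n+1}\cup\bigcup_{m<n}\supp\varphi_m$.
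\end{proof}

Next comes a quantitative form of Riemann's localization principle.

\begin{lem}\label{local}
There is an absolute constant $C$ with the following property. If $u\in PF$ is supported in a closed set at distance at least $d$ from $x$, where $0<d\leq1$, then $|S_Nu(x)|\leq Cd^{-2}\|u\|$ for all $N$, and $S_Nu(x)\to0$.
\end{lem}
\begin{proof}
Choose a smooth $\chi:\T\to[0,1]$ that is $0$ within distance $d/4$ of $0$, is $1$ beyond distance $d/2$, and has $|\chi'|\leq8/d$. Let $g(t)=\chi(t)/(e^{2\pi it}-1)$. Then
$$\sum_k|\hat g(k)|\leq\sup|g|+\sup|g'|=O(d^{-2}).$$
Let $D_N$ be the Dirichlet kernel. The partial sum $S_Nu(x)$ is the value of $u$ on $D_N(x-\cdot)$, which agrees with $(\chi D_N)(x-\cdot)$ near the support of $u$. Also $\chi(t)D_N(t)=g(t)(e^{2\pi i(N+1)t}-e^{-2\pi iNt})$. Hence
$$|S_Nu(x)|\leq\sum_k|\hat g(k)|\bigl(|\hat u(k+N+1)|+|\hat u(k-N)|\bigr),$$
and both claims follow.
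\end{proof}

\begin{lem}\label{glue}
Let $u_n\in EC$ have sum $f_n$ and be supported in a closed set $K_n$. Suppose that $0<d_n\leq1$, that the $d_n$-neighborhoods of the $K_n$ are pairwise disjoint, and that $\sum_nd_n^{-2}\|u_n\|<\infty$. Then $\sum_nu_n$ belongs to $EC$ and has sum $\sum_nf_n$.
\end{lem}
\begin{proof}
The sum $u=\sum_nu_n$ converges in norm, so $S_Nu(x)=\sum_nS_Nu_n(x)$. Fix $x$. By Lemma \ref{local}, for all $n$ but at most one we have $|S_Nu_n(x)|\leq Cd_n^{-2}\|u_n\|$ for all $N$. Apply dominated convergence.
\end{proof}

We will apply this lemma twice to the intervals $I_k=[\frac1{2k+1},\frac1{2k}]$, $k\geq1$. Their neighborhoods of radius $d_k=1/(24k^2)$ are pairwise disjoint, so it is enough to have $\|u_k\|=O(2^{-k})$.

\subsection{Encoding Borel facts in a constant coefficient}\label{recursion}

A \emph{Borel code} is a well-founded tree in which each leaf is labelled by a clopen subset of $2^{\Nat}$, and each other node has children indexed by $\Nat$ and denotes the union of the complements of their sets. Every Borel subset of $2^\Nat$ has a Borel code. If $X\subseteq\Nat$ is hyperarithmetic, there is a computable sequence of Borel codes whose $k$th member denotes $2^\Nat$ if $k\in X$ and $\emptyset$ otherwise \cite{AshKnight}.

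As in \cite{W14}, the recursion handles finitely many assertions at a time. Fix a Borel code. A \emph{query} $q$ is a formal finite Boolean combination of its nodes. Write $q(z)\in\{0,1\}$ for the truth value of $q$ at $z\in2^\Nat$. The \emph{height} of $q$ is the largest rank of a node in it, where leaves have rank $0$. If $q$ has positive height, let $q_n$ be obtained by replacing each non-leaf node with the disjunction of the negations of its first $n+1$ children. Then $q_n$ has smaller height than $q$, and $q_n(z)=q(z)$ for all sufficiently large $n$.

\begin{prop}\label{encode}
Let $q$ be a query, $\varphi$ a density, $\eps\in(0,1]$ a rational, and $z\in2^\Nat$. Uniformly in these data and the Borel code, one can compute a sequence $(f_j)$ of piecewise linear functions vanishing off $\supp\varphi$ that codes the sum of a series $u\in EC$ such that
\begin{itemize}
\item $u$ is supported in $\supp\varphi$;
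\item $\hat u(0)=q(z)$;
\item $\|u-q(z)\varphi\|\leq\eps$.
\end{itemize}
\end{prop}
\begin{proof}
We use effective transfinite recursion on the height of $q$. At height $0$ we can compute $q(z)$, and we let $u=f_j=q(z)\varphi$.

Suppose the height is positive. Apply Lemma \ref{sequence} to $\varphi$ and $\eps/4$, obtaining $\varphi_n$, $d_n$ and $\mu$. Let $\eps_n=2^{-n-4}d_n^2\eps$ and $a_n=q_n(z)$, with $a_{-1}=0$. Apply the recursion to $(q_n,\varphi_n,\eps_n)$ to get $(f^+_{n,j})_j$ and $u_n^+$. Apply it to $(q_{n-1},\varphi_n,\eps_n)$ to get $(f^-_{n,j})_j$ and $u_n^-$, taking these to be $0$ when $n=0$. Put
$$f_j=\sum_{n\leq j}(f^+_{n,j}-f^-_{n,j}),\qquad u_n=u_n^+-u_n^-.$$
The computation of $f_j$ makes finitely many calls at smaller heights, and it does not use the values $a_n$.

Each $u_n$ belongs to $EC$, is supported in $\supp\varphi_n$, and satisfies
$$\hat u_n(0)=a_n-a_{n-1},\qquad\|u_n-(a_n-a_{n-1})\varphi_n\|\leq2\eps_n.$$
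For large $n$ we have $a_n=a_{n-1}$, so $d_n^{-2}\|u_n\|\leq2^{-n}$. By Lemma \ref{glue}, $u=\sum_nu_n$ belongs to $EC$. Its sum is $\lim_jf_j$ at every point, since the supports of the $\varphi_n$ are disjoint. Clearly $u$ is supported in $\supp\varphi$. Because $\sum_n(a_n-a_{n-1})=q(z)$, we have $\hat u(0)=q(z)$ and
$$\|u-q(z)\varphi\|\leq\sum_n2\eps_n+\sum_n\|\varphi_n-\mu\|+\|\mu-\varphi\|\leq3\eps/4.\qedhere$$
\end{proof}

\begin{thm}\label{notborel}
No Borel function takes each code for the sum of an everywhere convergent trigonometric series to the constant coefficient of that series. A real is hyperarithmetic if and only if it is the constant coefficient of an everywhere convergent series whose sum has a computable code.
\end{thm}
\begin{proof}
Let $A\subseteq2^\Nat$ be Borel. Proposition \ref{encode}, applied to the root of a Borel code for $A$, gives a continuous map $z\mapsto\bar f_z$ such that $\bar f_z$ codes the sum of a series in $EC$ with constant coefficient $1_A(z)$. If a Borel function $\Theta$ returned constant coefficients, every Borel $A$ would be a continuous preimage of the single Borel set $\Theta^{-1}(1)$. This is impossible, since the Borel hierarchy does not collapse.

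If the sum has a computable code, then the whole sequence of coefficients is hyperarithmetic by Corollary \ref{hyp}. Conversely, write a hyperarithmetic real as $r=m+\sum_{k\in X}2^{-k}$, where $m$ is an integer and $X\subseteq\{1,2,\dots\}$ is hyperarithmetic. Apply Proposition \ref{encode} with $\eps=1$, a computable $z$, and a density supported in $I_k$. Uniformly in $k$, we get a computable code $(f_{k,j})_j$ for the sum of a series $u_k\in EC$ supported in $I_k$, with $\|u_k\|\leq2$ and $\hat u_k(0)=1_X(k)$. By Lemma \ref{glue}, the series $m+\sum_k2^{-k}u_k$ belongs to $EC$. Its constant coefficient is $r$, and its sum has the computable code $f_j=m+\sum_{k\leq j}2^{-k}f_{k,j}$.
\end{proof}

\section{Every descriptive definition is $\boldsymbol\Pi^0_3$-hard}\label{secopt}

Westrick \cite{W20} showed that absolute continuity, the descriptive definition of the Lebesgue integral, is $\Pi^0_3$-complete. Here we show that no choice of regularity condition can be simpler, in either of our problems.

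\begin{thm}\label{optimal}
Every descriptive definition for the differentiable functions, and every descriptive definition for $EC$, is $\boldsymbol\Pi^0_3$-hard. In particular, $\cS$ and $\cT$ are $\boldsymbol\Pi^0_3$-complete.
\end{thm}
\begin{proof}
Consider the binary arrays $z=(z(k,n))_{k\geq1,n\geq0}$. Call row $k$ \emph{finite} if it has only finitely many $1$s. The set $A$ of arrays with all rows finite is $\boldsymbol\Pi^0_3$-complete \cite[Section 23.A]{Kechris}.

Given $z$, start with a fixed density $\psi_{k,0}$ supported in $I_k$. If $z(k,n)=0$, let $\psi_{k,n+1}=\psi_{k,n}$. If $z(k,n)=1$, split $\psi_{k,n}$ by Lemma \ref{split} with error less than $2^{-n}$, and let $\psi_{k,n+1}$ be a half whose support has at most half the measure. The norm limit $\mu_k=\lim_n\psi_{k,n}$ depends continuously on $z$. It is a probability measure on $I_k$ and belongs to $PF$, so it has no atoms. If row $k$ is finite, $\mu_k$ is a density. Otherwise its support is null. Put
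$$u_z=\sum_k2^{-k}\mu_k,\qquad v_z=\sum_{\text{row }k\text{ finite}}2^{-k}\mu_k,$$
and let $F_z(x)=u_z([0,x])$ and $G_z(x)=v_z([0,x])$. The map $z\mapsto u_z$ is continuous into $PF$. The map $z\mapsto F_z$ is continuous into $C[0,1]$, because weak convergence of probability measures to an atomless measure implies uniform convergence of their distribution functions.

By Lemma \ref{glue}, $v_z\in EC$. The function $G_z$ is continuously differentiable away from $0$, and $G_z(x)=o(x)$ at $0$, so it is differentiable. The measure $u_z-v_z$ is supported in a closed null set, and it is zero exactly when $z\in A$. Hence $F_z'=G_z'$ a.e., and by Lemma \ref{local} the series $u_z-v_z$ converges to $0$ a.e. So if $\cC$ is a descriptive definition for the differentiable functions, then $F_z\in\cC$ if and only if $z\in A$. If $\cC$ is one for $EC$, then $u_z\in\cC$ if and only if $z\in A$.
\end{proof}

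\section{Recognizing a wide Denjoy integral is not Borel}\label{secwide}

The proof of Proposition \ref{Sunique} used the summability of the oscillations of $G$ over the gaps of $Q$. Functions in $ACG$ need not have this property, and we now show that nothing can replace it. As in the constructions of Mazurkiewicz (see \cite{KW}) and Westrick \cite{W14,W20}, we turn trees into functions. The extra feature is that a tree with exactly one path gives a function that differs from an $ACG$ function by a singular function.

\begin{thm}\label{wide}
There is no Borel descriptive definition for $ACG$. Nor is there a Borel set $B\subseteq M[0,1]\times C[0,1]$ such that, whenever $f$ is wide Denjoy integrable and $F(0)=0$, we have $(f,F)\in B$ if and only if $F$ is an indefinite wide Denjoy integral of $f$.
\end{thm}
\begin{proof}
Build a Cantor set $Q\subseteq[0,1]$ of positive measure by removing, at step $n\geq0$, central open intervals of equal length from the $2^n$ remaining intervals. The Lipschitz function $r(x)=|Q\cap[0,x]|/|Q|$ equals $(i+\frac12)2^{-n}$ on the $i$th gap of step $n$, for $0\leq i<2^n$.

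A \emph{box} $\beta$ is a pair of closed intervals $(J_\beta,Y_\beta)$. Let $Q_\beta\subseteq J_\beta$ and $r_\beta:J_\beta\to Y_\beta$ be the increasing affine copies of $Q$ and $r$. For $n\geq1$, the box $\beta$ has $2^n$ \emph{$n$-children}. For the $i$th of them, $\gamma$, the interval $J_\gamma$ is the closed middle third of the $i$th gap of step $n$ of $Q_\beta$, and $Y_\gamma$ is the $i$th of $2^n$ equal parts of $Y_\beta$. On that gap, $r_\beta$ equals the midpoint $y_\gamma$ of $Y_\gamma$. Let $e_\gamma$ be the continuous function that vanishes off the gap, equals $r_\gamma-y_\gamma$ on $J_\gamma$, and is affine on the two outer thirds. Thus $r_\beta+e_\gamma=r_\gamma$ on $J_\gamma$, and $r_\beta+e_\gamma$ maps the whole gap into $Y_\gamma$.

Let $\cB_\emptyset=\{([0,1],[0,1])\}$, and let $\cB_{\sigma^\smallfrown n}$ consist of the $n$-children of the boxes in $\cB_\sigma$. For each $\sigma$, the intervals $Y_\beta$ with $\beta\in\cB_\sigma$ have length $2^{-\sum_i\sigma(i)}$, and they tile $[0,1]$ in the same order as the $J_\beta$. The gaps used by all nodes of length $k\geq1$ are pairwise disjoint and have total length at most $3^{1-k}$. For a nonempty tree $T$ on the positive integers, put
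$$F_T=r+\sum_{\emptyset\neq\sigma\in T}\ \sum_{\gamma\in\cB_\sigma}e_\gamma,\qquad f_T=r'+\sum_{\emptyset\neq\sigma\in T}\ \sum_{\gamma\in\cB_\sigma}e_\gamma'.$$
The nodes with $\sum_i\sigma(i)>m$ contribute at most $\sum_k\min(2^{-k},2^{-m})$ to the first sum, and only finitely many nodes remain. So $F_T\in C[0,1]$, and $T\mapsto F_T$ is continuous. The gaps have finite total length, so the second sum is finite a.e.\ and $T\mapsto f_T$ is continuous into $M[0,1]$. By induction on the levels of $T$, for $\sigma\in T$ and $\beta\in\cB_\sigma$ we have $F_T=r_\beta$ on $Q_\beta$ and $F_T(J_\beta)\subseteq Y_\beta$.

For each box $\beta$ of a node of $T$, call the following compact sets \emph{pieces}: the set $Q_\beta$, the closures of its gaps that are not used by any node of $T$, and the closed outer thirds of its other gaps. There are countably many pieces. On each of them, $F_T$ equals a finite partial sum and the remaining terms vanish, so $F_T$ is Lipschitz there. The points in no piece are exactly the points of the closed null sets
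$$P_p=\bigcap_k\ \bigcup_{\beta\in\cB_{p\uhr k}}J_\beta,$$
where $p$ is a path through $T$. Such points lie in infinitely many of the gaps, so together they form a null set. It follows that $f_T$ is the approximate derivative of $F_T$ a.e. If $T$ is well-founded, then the pieces cover $[0,1]$ and $F_T\in ACG$.

Suppose that $T$ has exactly one path $p$. Let $H$ be the continuous nondecreasing function that maps $J_\beta$ onto $Y_\beta$ for all $k$ and all $\beta\in\cB_{p\uhr k}$. It increases from $0$ to $1$ and is locally constant off $P_p$. Both $H$ and $F_T$ map each such $J_\beta$ into $Y_\beta$, so $F_T-H=0$ on $P_p$. Each piece is compact and disjoint from $P_p$, so $H$ is Lipschitz on it. Therefore $F_T-H\in ACG$. In this case $f_T$ is still wide Denjoy integrable, but its indefinite integral is $F_T-H$, and $F_T$ is a wrong answer.

Every Borel set $A\subseteq2^\Nat$ is the injective projection of a closed subset of $2^\Nat\times\Nat^\Nat$ \cite[13.7]{Kechris}. So there is a continuous map $z\mapsto T_z$ such that $T_z$ has exactly one path if $z\in A$, and none otherwise. If $\cC$ is a descriptive definition for $ACG$ and $B$ has the property in the theorem, then
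$$z\notin A\iff F_{T_z}\in\cC,\qquad z\notin A\iff(f_{T_z},F_{T_z})\in B.$$
Thus every Borel subset of $2^\Nat$ reduces continuously to $\cC$ and to $B$, and neither can be Borel.
\end{proof}

\end{document}
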